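# Quantum vs. classical values of Bell inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constant factors, how strongly quantum mechanics can violate a two-party Bell inequality, both in terms of the local dimension $d$ and in terms of the number of answers $n$. The largest violation is $\Theta(d/\ln d)$ and $\Theta(n/\sqrt{\ln n})$, respectively. For games, i.e. inequalities with nonnegative coefficients, it is $\Theta(d/\ln^2 d)$ and $\Theta(n/\ln n)$. This closes the gaps between the lower bound of Buhrman, Regev, Scarpa and de Wolf [ToC'12] and the upper bounds of Junge and Palazuelos [CMP'11].

We also show that the $d$-dimensional isotropic state becomes nonlocal at visibility $\Theta(\ln d/d)$, both for projective and for general measurements.

The upper bounds use a Gaussian rounding analogous to the one that Nakajima and Živný use for $k$- vs. $\ell$-colourings. The lower bounds use a noise operator with an imaginary parameter, and an invariance principle. All results are unconditional.

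## 1 Introduction

In a promise problem, a solution of a strong kind is known to exist, and a solution of a weaker kind is sought. Bell inequalities raise a question of the same shape. Two separated players achieve some value with the help of entanglement, and one asks how much of it they can keep if they only share random bits. In this work we treat the quantum strategy as a vector solution and round it. We then show that the rounding is optimal up to a constant factor.

Alice and Bob receive questions $x,y$ and give answers $a,b$, all from finite sets. Their *behaviour* is the array of probabilities $P(a,b\mid x,y)$. It is *local* if it is a convex combination of behaviours in which $a$ is a function of $x$ and $b$ is a function of $y$. It is *quantum* if
$$P(a,b\mid x,y)=\operatorname{tr}\big(\sigma\,(A^x_a\otimes B^y_b)\big)$$
for a state $\sigma$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ and POVMs $(A^x_a)_a$, $(B^y_b)_b$. (A POVM is a family of positive semidefinite matrices that sum to the identity.) The *local dimension* is $\min(d_A,d_B)$.

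A *Bell functional* is a real array $M$ with the same indices as $P$. It is a *game* if all its entries are nonnegative. Its classical value is
$$\omega(M)=\max_{Q\text{ local}}|\langle M,Q\rangle|,$$
and its *violation* by $P$ is $|\langle M,P\rangle|/\omega(M)$.

How large can a violation be? Junge, Palazuelos, Pérez-García, Villanueva and Wolf [9] studied this question using operator spaces. By their work and that of Junge and Palazuelos [8], violations are $O(d)$ in local dimension $d$, and $O(n)$ with $n$ answers. Buhrman, Regev, Scarpa and de Wolf [6] turned the integrality gap of Khot and Vishnoi [11] into a game with violation $\Omega(n/\ln^2 n)$, where $d=n$. Palazuelos [16] showed that the maximally entangled state gives at most $O(d/\sqrt{\ln d})$. To the best of our knowledge, the order of growth has remained open in both parameters. See [17] for a survey.

What happens under noise? Let $\Phi_d$ be the maximally entangled state on $\mathbb C^d\otimes\mathbb C^d$. The *isotropic state* of visibility $\eta\in[0,1]$ is
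$$\sigma_{d,\eta}=\eta\,\Phi_d+(1-\eta)I/d^2.$$
Almeida, Pironio, Barrett, Tóth and Acín [2] proved that its behaviours are local up to $\eta\sim\ln d/d$ for projective measurements, and up to $\eta\sim 3/(ed)$ for POVMs. The Khot–Vishnoi game detects nonlocality once $\eta$ is of order $\ln^2d/d$; see [5, 16].

**Contributions.** We close all of these gaps. Our first result gives the upper bounds.

**Theorem 1.** *Let $P$ be a quantum behaviour and $M$ a Bell functional.*

1. *If $P$ has at most $n$ answers per question, then the violation is $O(n/\sqrt{\ln n})$. If moreover $M$ is a game, then it is $O(n/\ln n)$.*
2. *If $P$ has local dimension at most $d$, then the violation is $O(d/\ln d)$. If moreover $M$ is a game, then it is $O(d/\ln^2 d)$.*

The proof parallels an idea of Nakajima and Živný [15], who build on Frieze and Jerrum [7]. They take a vector solution for $k$ colours, but round it as if there were $\ell$ colours. The probability that two vectors get the same colour is a power series in their inner product. Its coefficients are nonnegative, and its linear coefficient is about $2\ln\ell$ times its constant one.

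We also choose $\ell$ separately from the instance, and let each answer pass a Gaussian test with probability $1/\ell$. For tests that are linear in the Gaussian, the gain is again about $2\ln\ell$. Bounded dimension allows quadratic tests, whose gain is $\ln^2\ell$. If $M$ has negative entries, then the higher terms of the series must be removed, and we keep only the square root of the gain.

The same rounding gives an exact local model.

**Theorem 2.** *Let $d$ be large and $\eta\le \ln d/(72d)$. Then every behaviour obtained from $\sigma_{d,\eta}$ by POVMs is local.*

Next we give matching lower bounds.

**Theorem 3.** *For all large $n$ and $d$, each of the four bounds in Theorem 1 is attained up to an absolute constant factor, using a maximally entangled state.*

The bound $\Omega(d/\ln^2d)$ for games is the result of [6]. The other three come from two changes to the Khot–Vishnoi game. The first makes the noise parameter imaginary. The second replaces vectors by matrices whose columns are randomly permuted. The first change also locates the noise threshold.

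**Proposition 4.** *Let $d$ be large and $\eta\ge 30\ln d/d$. Then some behaviour obtained from $\sigma_{d,\eta}$ by projective measurements is not local.*

**Evaluation of the bounds.** Table 1 compares our results with the best earlier bounds known to us. In particular, the Khot–Vishnoi game is optimal among games for a given dimension, and is not optimal in the other three settings. We do not determine the leading constants, and we do not try to limit the number of questions.

| Quantity | Earlier lower bound | Earlier upper bound | True order |
|---|---|---|---|
| Violation, dimension $d$ | $d/\ln^2d$ | $d$ | $d/\ln d$ |
| Violation, dimension $d$, games | $d/\ln^2d$ | $d$ | $d/\ln^2 d$ |
| Violation, $n$ answers | $n/\ln^2n$ | $n$ | $n/\sqrt{\ln n}$ |
| Violation, $n$ answers, games | $n/\ln^2n$ | $n/\ln n$ (implicit in [12]) | $n/\ln n$ |
| Critical visibility, projective | $\ln d/d$ | $\ln^2d/d$ | $\ln d/d$ |
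| Critical visibility, POVMs | $1/d$ | $\ln^2d/d$ | $\ln d/d$ |

*Table 1: Orders of growth, with constant factors omitted.*

**Related work.** Kindler, Kolla and Trevisan [12] approximate Max 2-CSP by shortlisting the labels with large Gaussian scores. Our $O(n/\ln n)$ bound for games is essentially their argument. Letting one player respond linearly goes back to Werner [19], and is also the basis of [2]. The use of Grothendieck's inequality to build local models follows Tsirelson, and Acín, Gisin and Toner [1].

Hypercontractivity with an imaginary parameter is due to Beckner [3]. Analysing a noise test through the invariance principle of Mossel, O'Donnell and Oleszkiewicz [14] is the method of Khot, Kindler, Mossel and O'Donnell [10], which is also used in [15]. Removing influential coordinates by imposing a symmetry is a standard device in integrality gap constructions.

## 2 Preliminaries

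We write $[\phi]$ for the indicator of an event $\phi$, and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. A *sign* is an element of $\{-1,1\}$. Matrices carry the Hilbert–Schmidt inner product and norm, and $\|\cdot\|_{\rm op}$ is the operator norm. Quantum behaviours are *non-signalling*: the distribution of one player's answer does not depend on the other player's question.

We use Grothendieck's inequality in its dual form, together with the bound $K_G<2$ [13].

**Theorem 5.** *Let $e_i,f_j$ be finitely many vectors of norm at most $1/\sqrt2$ in a real Hilbert space. Then there are jointly distributed random signs $s_i,t_j$ with $\mathbb E[s_it_j]=\langle e_i,f_j\rangle$ for all $i,j$.*

Multiplying all the signs by one independent uniform sign, we may assume that they have mean zero.

## 3 Main result

In this section we prove Theorem 1. We treat two cases together.

- In the *linear case*, the ambient space is $\mathbb R^m$, and every vector is *admissible*.
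- In the *quadratic case*, the ambient space is the real space of Hermitian $m\times m$ matrices. The admissible vectors are the positive semidefinite matrices of rank at most one.

**Definition 6.** A *vector solution of size $N$* for $P$ consists of admissible vectors $u^x_a,v^y_b$ such that $P(a,b\mid x,y)=\langle u^x_a,v^y_b\rangle$ and, for every $x$,
$$\sum_a\|u^x_a\|\le\sqrt N,\qquad \Big\|\sum_a u^x_a\Big\|=1,\qquad \langle u^x_a,u^x_{a'}\rangle\ge0\ \text{ for all }a,a'.\tag{1}$$
The same conditions are required of $(v^y_b)_b$ for every $y$.

**Definition 7.** In the linear case, let $g$ be a standard Gaussian vector in $\mathbb R^m$, and put $X_w=\langle g,w\rangle$. In the quadratic case, let $g$ be a standard complex Gaussian vector in $\mathbb C^m$, and put $X_w=g^*wg-\operatorname{tr}w$.

If $w$ is an admissible unit vector, then $X_w$ is a standard normal variable in the first case, and a standard exponential variable minus 1 in the second. For such $w$ and real $\ell>1$, choose $\tau$ with $\Pr[X_w>\tau]=1/\ell$, and let
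$$h_w=\ell\,[X_w>\tau],\qquad \gamma_\ell=\mathbb E[h_wX_w].$$

Thus $\mathbb E h_w=1$, $\mathbb E h_w^2=\ell$ and $\gamma_\ell=\mathbb E[X_w\mid X_w>\tau]$. In the linear case $\gamma_\ell\sim\sqrt{2\ln\ell}$. In the quadratic case $\gamma_\ell=\ln\ell$, since the exponential distribution is memoryless. From now on $N$ is large, and
$$\ell=N^{1/4},\qquad\gamma=\gamma_\ell.$$

Theorem 1 rests on three propositions.

**Proposition 8.** *Let $P$ be obtained from a pure state. If $P$ has at most $n$ answers per question, then it has a linear vector solution of size $n$. If $P$ has local dimension at most $d$, then it arises by merging answers from a quantum behaviour with a quadratic vector solution of size $d$.*

**Proposition 9.** *If a quantum behaviour $P$ has a vector solution of size $N$, then $\langle M,P\rangle\le (4N/\gamma^2)\,\omega(M)$ for every game $M$.*

**Proposition 10.** *If a quantum behaviour $P$ has a vector solution of size $N$, then $|\langle M,P\rangle|\le (45N/\gamma)\,\omega(M)$ for every Bell functional $M$.*

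To deduce Theorem 1, note that $|\langle M,P\rangle|$ is convex in the state, so pure states suffice. If $P$ arises by merging answers, we pull $M$ back to the finer answers. This preserves the quantum value and nonnegativity, and does not increase $\omega(M)$. It remains to substitute $\gamma=\Theta(\sqrt{\ln n})$ and $\gamma=\Theta(\ln d)$, respectively.

### 3.1 Proof of Proposition 8

Let $\psi$ be the state vector. For the first claim, Naimark's theorem lets us assume that all measurements are projective. Put $u^x_a=(A^x_a\otimes I)\psi$ and $v^y_b=(I\otimes B^y_b)\psi$, and use the real part of the inner product. The vectors of one question are orthogonal and sum to $\psi$. Hence (1) follows from Cauchy–Schwarz.

For the second claim, take a Schmidt decomposition $\psi=\sum_{i=1}^m\alpha_i\,e_i\otimes e_i$ with $m\le d$, and let $\Lambda=\operatorname{diag}(\alpha_i)$. Compress all POVMs to $\mathbb C^m$. Split each POVM element into positive semidefinite pieces of rank one, and treat the pieces as separate answers. Put
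$$u^x_a=\Lambda^{1/2}A^x_a\Lambda^{1/2},\qquad v^y_b=\Lambda^{1/2}(B^y_b)^{T}\Lambda^{1/2}.$$
Then
$$\langle u^x_a,v^y_b\rangle=\sum_{i,j}\alpha_i\alpha_j(A^x_a)_{ij}(B^y_b)_{ij}=\psi^*(A^x_a\otimes B^y_b)\psi.$$
The vectors of one question sum to $\Lambda$, which has norm 1. Their inner products are nonnegative, as they are positive semidefinite. The norm of each equals its trace, so the norms sum to $\operatorname{tr}\Lambda\le\sqrt d$. ∎

### 3.2 Proof of Proposition 9

We first record the classical power series behind the analysis.

**Lemma 11.** *Let $w,w'$ be admissible unit vectors with $\rho=\langle w,w'\rangle\ge0$. Then*
$$\mathbb E[h_wh_{w'}]\ge1+\gamma^2\rho,\qquad \mathbb E[h_wX_{w'}]=\gamma\rho.$$
*Moreover, $\operatorname{Cov}(f(X_w),f(X_{w'}))\le\rho\,\mathbb E[f(X_w)^2]$ for every square-integrable $f$.*

*Proof.* Let $p_0,p_1,\dots$ be the orthonormal polynomials for the law of $X_w$, so that $p_0=1$ and $p_1(s)=s$. They form a basis of $L^2$, and
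$$\mathbb E[p_i(X_w)p_j(X_{w'})]=[i=j]\,\rho^j.\tag{2}$$
In the linear case this is Mehler's formula. In the quadratic case it is the Hille–Hardy formula, which can be checked as follows. The variables $Y=X_w+1$ and $Y'=X_{w'}+1$ satisfy
$$\mathbb E e^{-sY-tY'}=\big((1+s)(1+t)-\rho st\big)^{-1}.$$
The Laguerre generating function $\sum_jL_j(y)r^j=(1-r)^{-1}e^{-yr/(1-r)}$ then gives $\sum_{i,j}\mathbb E[L_i(Y)L_j(Y')]\,r^iq^j=(1-\rho rq)^{-1}$, which is (2).

If $f=\sum_jc_jp_j$, then (2) gives $\mathbb E[f(X_w)f(X_{w'})]=\sum_jc_j^2\rho^j$ and $\mathbb E[f(X_w)X_{w'}]=c_1\rho$. The covariance bound follows because $\rho^j\le\rho$ for $j\ge1$. The other claims follow because the function defining $h_w$ has $c_0=1$ and $c_1=\gamma$. ∎

Fix a vector solution, and discard the answers whose vector is zero. We drop the questions from the notation, so that the index $a$ stands for $(x,a)$ and $b$ stands for $(y,b)$. Sums range over the answers to one question.

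Let $\pi_a=\|u_a\|/\sqrt N$, and let $X_a,h_a$ be the variables attached to $u_a/\|u_a\|$. Define $\pi_b,X_b,h_b$ likewise, and let $\rho_{ab}\ge0$ be the inner product of the two unit vectors. Then
$$\sum_a\pi_a\le1,\qquad\sum_b\pi_b\le1,\qquad P(a,b\mid x,y)=N\pi_a\pi_b\rho_{ab}.\tag{3}$$

**Lemma 12.** *Let $f\ge0$ satisfy $\mathbb Ef(X_a)\le1$ and $\mathbb E[f(X_a)^2]\le\beta$. Then, for every question,*
$$\Pr\Big[\sum_a\pi_af(X_a)>2\Big]\le\frac{\beta}{N}.$$
*The same holds for Bob.*

*Proof.* The sum has mean at most 1. By Lemma 11 and (1), its variance is at most $(\beta/N)\sum_{a,a'}\langle u_a,u_{a'}\rangle=\beta/N$. Apply Chebyshev's inequality. ∎

*Proof of Proposition 9.* The players share $g$. Let $\mathcal B_x$ be the event that $\sum_a\pi_ah_a>2$. By Lemma 12, it has probability at most $\ell/N$. Outside $\mathcal B_x$, Alice answers $a$ with probability $\pi_ah_a/2$. She assigns any remaining probability arbitrarily. Bob does the same.

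Let $Q$ be the resulting local behaviour. Since $h_ah_b\le\ell^2$ and $2\ell^3/N\le1$, Lemma 11 and (3) give
$$Q(a,b\mid x,y)\ge\frac{\pi_a\pi_b}{4}\Big(1+\gamma^2\rho_{ab}-\frac{2\ell^3}{N}\Big)\ge\frac{\gamma^2}{4N}\,P(a,b\mid x,y).$$
Multiply by the nonnegative entries of $M$ and sum. ∎

### 3.3 Proof of Proposition 10

For a general functional we must reproduce $P$ exactly. Bob will therefore use a score that has no terms of degree above one. Let $Z_b=X_b$. In the quadratic case we also allow $Z_b=X_b+1$, which is needed in Section 4. For either choice,
$$\mathbb E|Z_b|\le1,\qquad\mathbb EZ_b^2\le2,\qquad\mathbb EZ_b^4\le24.$$

Let $\mathcal B'_y$ be the event that $\sum_b\pi_b|Z_b|>2$. By Lemma 12 and Cauchy–Schwarz,
$$\big\|h_a[\mathcal B_x]\big\|_2\le\ell\sqrt{\ell/N}=N^{-1/8},\qquad\big\|Z_b[\mathcal B'_y]\big\|_2\le(48/N)^{1/4}\le3N^{-1/4}.\tag{4}$$
Errors of this size can be repaired exactly.

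**Lemma 13.** *Suppose that the random variables $\xi_a,\zeta_b$ satisfy $\|h_a-\xi_a\|_2\le N^{-1/8}$ and $\|Z_b-\zeta_b\|_2\le3N^{-1/4}$. Then there are mean-zero random signs $s_a,t_b$ such that, for all questions and answers,*
$$\mathbb E[h_aZ_b]=\mathbb E[\xi_a\zeta_b]+\mathbb E[s_at_b].$$

*Proof.* The difference $\mathbb E[h_aZ_b]-\mathbb E[\xi_a\zeta_b]$ is the inner product, in $L^2\oplus L^2$, of
$$e_a=\big(N^{1/16}(h_a-\xi_a),\ N^{-3/16}\xi_a\big)\quad\text{and}\quad f_b=\big(N^{-1/16}Z_b,\ N^{3/16}(Z_b-\zeta_b)\big).$$
As $\|h_a\|_2=N^{1/8}$, we have $\|\xi_a\|_2\le2N^{1/8}$. So both vectors have norm $O(N^{-1/16})$, and Theorem 5 applies. ∎

Call a real array $\varphi=(\varphi^x_a)$ a *signed strategy* if $\sum_a|\varphi^x_a|\le1$ for every $x$. The following lemma is a standard way of passing from signed strategies to ordinary ones.

**Lemma 14.** *Let $P$ be non-signalling, and suppose that $P(a,b\mid x,y)=c\,\mathbb E[\varphi^x_a\psi^y_b]$ for some $c>0$ and random signed strategies $\varphi,\psi$. Then $|\langle M,P\rangle|\le9c\,\omega(M)$.*

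*Proof.* Fix a question $x_0$, and an answer $a_x$ for each $x$. Define a linear map $J$ by
$$(J\varphi)^x_a=\varphi^x_a+[a=a_x]\Big(\sum_{a'}\varphi^{x_0}_{a'}-\sum_{a'}\varphi^x_{a'}\Big),$$
and define $J'$ similarly for Bob. As $P$ is non-signalling, it is fixed by $J\otimes J'$. Hence $P=c\,\mathbb E[J\varphi\otimes J'\psi]$.

All rows of $J\varphi$ have the same sum $s\in[-1,1]$, and each has $\ell_1$-norm at most 3. Add equal mass to the positive and negative parts of each row, until their masses are $(3+s)/2$ and $(3-s)/2$. This writes $J\varphi$ as a linear combination of two randomised strategies, with coefficients whose absolute values sum to 3. The same holds for $J'\psi$. Therefore $|\langle M,J\varphi\otimes J'\psi\rangle|\le9\,\omega(M)$. ∎

*Proof of Proposition 10.* Take $Z_b=X_b$, $\xi_a=h_a[\neg\mathcal B_x]$ and $\zeta_b=X_b[\neg\mathcal B'_y]$. By (3), Lemma 11, (4) and Lemma 13,
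$$P(a,b\mid x,y)=\frac N\gamma\,\pi_a\pi_b\,\mathbb E[h_aX_b]=\frac N\gamma\Big(4\,\mathbb E\Big[\frac{\pi_a\xi_a}2\cdot\frac{\pi_b\zeta_b}2\Big]+\mathbb E[\pi_as_a\cdot\pi_bt_b]\Big).$$
The four arrays inside the expectations are signed strategies. Thus Lemma 14 applies with $c=5N/\gamma$. ∎

## 4 Local model for isotropic states

*Proof of Theorem 2.* By splitting POVM elements, we may assume that they all have rank one. Take the quadratic vector solution for $\Phi_d$ from Section 3.1, where $N=d$ and $\Lambda=I/\sqrt d$. Then $\pi_a=\operatorname{tr}(A_a)/d$ and $\pi_b=\operatorname{tr}(B_b)/d$ are probability distributions, and
$$\sum_a\pi_a\rho_{ab}=\sum_b\pi_b\rho_{ab}=1/d.\tag{5}$$
By (3), the behaviour obtained from $\sigma_{d,\eta}$ is
$$\pi_a\pi_b\big(1+\eta d\,(\rho_{ab}-1/d)\big).\tag{6}$$

Take $Z_b=X_b+1\ge0$, and put
$$\xi_a=h_a[\neg\mathcal B_x]+\mathbb E\big[h_a[\mathcal B_x]\big],\qquad\zeta_b=Z_b[\neg\mathcal B'_y]+\mathbb E\big[Z_b[\mathcal B'_y]\big].$$
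The differences $h_a-\xi_a$ and $Z_b-\zeta_b$ are the centred versions of the variables in (4). So Lemmas 11 and 13 give mean-zero signs with
$$\mathbb E[\xi_a\zeta_b]+\mathbb E[s_at_b]=1+\gamma\rho_{ab}.$$

The players toss a shared fair coin. On heads they set $(F_a,G_b)=(\xi_a,\zeta_b)$, and on tails they set $(F_a,G_b)=(1+s_a,1+t_b)$. These variables are nonnegative, have mean 1, and satisfy $\mathbb E[F_aG_b]=1+\gamma\rho_{ab}/2$. Moreover, $\bar F=\sum_a\pi_aF_a$ and $\bar G=\sum_b\pi_bG_b$ are always at most 3. Hence
$$\pi_a\Big(1+\frac{F_a-\bar F}3\Big)\qquad\text{and}\qquad\pi_b\Big(1+\frac{G_b-\bar G}3\Big)$$
are probability distributions. The players draw their answers from them.

Both $F_a-\bar F$ and $G_b-\bar G$ have mean zero. By (5), their product has mean $\frac\gamma2(\rho_{ab}-1/d)$. The resulting local behaviour is therefore (6) with
$$\eta=\frac{\gamma}{18d}=\frac{\ln d}{72d}.$$
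For smaller $\eta$, mix it with the product behaviour $\pi_a\pi_b$. ∎

## 5 Lower bounds

In this section we prove Theorem 3. Let $n=2^k$ be large, and put
$$\theta=\frac1{2\ln n},\qquad p=1+\theta.$$
Section 5.2 defines four functionals, each with $n+1$ answers per question. Each comes with a positive integer $R$ and two numbers $\kappa_0,\kappa_2$, listed in Table 2.

| Functional | $R$ | Game? | $\kappa_0$ | $\kappa_2$ |
|---|---|---|---|---|
| $M_1$ | $1$ | yes | $1$ | $\theta^2$ |
| $M_2$ | $1$ | no | $1$ | $-\theta$ |
| $M_3$ | large | yes | $1$ | $\theta/16$ |
| $M_4$ | large | no | $0$ | $\sqrt\theta/16$ |

*Table 2: The four functionals. Up to a symmetrisation, $M_1$ is the Khot–Vishnoi game.*

The next two propositions give their soundness and completeness.

**Proposition 15.** *We have $\omega(M_1),\omega(M_2)\le e$. If $R$ is large enough in terms of $n$, then $\omega(M_3),\omega(M_4)\le3$.*

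**Proposition 16.** *There is an absolute constant $C\ge1$ with the following property. For each of the four functionals $M$, some behaviour $P$ obtained from $\Phi_{nR}$ satisfies*
$$\langle M,P\rangle=\begin{cases}\kappa_0+\kappa_2(n-1)&\text{if }R=1,\\ C^{-2}(\kappa_0+\kappa_2n)+o(1)&\text{as }R\to\infty\text{ with }n\text{ fixed}.\end{cases}$$

It follows that $M_1$ and $M_2$ have violations $\Omega(n/\ln^2n)$ and $\Omega(n/\ln n)$ in local dimension $n$. Likewise, $M_3$ and $M_4$ have violations $\Omega(n/\ln n)$ and $\Omega(n/\sqrt{\ln n})$ with $n+1$ answers. (The classical values are nonzero, by Propositions 8 and 10.) Taking $n$ to be the largest permitted power of two proves Theorem 3.

### 5.1 Fourier-analytic notions

Give a cube $\{-1,1\}^I$ the uniform measure, and write $\langle f,g\rangle=\mathbb E[fg]$. Every function has an expansion $f=\sum_{S\subseteq I}\hat f(S)\chi_S$, where $\chi_S$ is the product of the coordinates in $S$. For $z\in\mathbb C$, let
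$$T_zf=\sum_Sz^{|S|}\hat f(S)\chi_S.$$
For $z\in[0,1]$ this is a Markov operator, and it is a contraction on $L^p$. The same is true if each coordinate has its own parameter in $[0,1]$.

**Theorem 17** (Bonami [4], Beckner [3]). *Let $0<\theta\le1$, $p=1+\theta$ and $1/p+1/p'=1$. On every finite cube, both $T_\theta$ and $T_{i\sqrt\theta}$ are contractions from $L^p$ to $L^{p'}$.*

The imaginary case is Beckner's two-point inequality together with his product lemma. By Hölder's inequality,
$$|\langle f,T_zg\rangle|\le\|f\|_p\|g\|_p\qquad\text{for }z\in\{\theta,\ i\sqrt\theta\}.\tag{7}$$
The imaginary parameter has much larger modulus than the real one, and this is the source of our first gain. We also use a standard consequence of [4]: a polynomial $f$ of degree at most $m$ in independent uniform signs satisfies $\|f\|_3\le2^{m/2}\|f\|_2$.

### 5.2 Noise operators and the four functionals

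Let $D=nR$, and let $\Omega$ be the cube of $D\times R$ sign matrices. Divide the rows into $n$ blocks of $R$ rows each, indexed by $\beta\in\mathbb F_2^k$. Thus $U\in\Omega$ consists of square blocks $U_\beta$. An element $\alpha\in\mathbb F_2^k$ acts on $\Omega$ by multiplying each $U_\beta$ by $(-1)^{\alpha\cdot\beta}$. Every orbit $\mathcal O(U)$ has exactly $n$ elements.

The questions are the orbits. An answer is an element of the orbit, or the extra symbol $\bot$. Given a real operator $(Kg)(U)=\mathbb E_V[K(U,V)g(V)]$ on functions on $\Omega$, define $M_K$ by
$$\langle M_K,P\rangle=n^2\,\mathbb E_{U,V}\big[K(U,V)\,P(U,V\mid\mathcal O(U),\mathcal O(V))\big],\tag{8}$$
where $U,V$ are independent and uniform. The answer $\bot$ has coefficient zero.

For a set $S$ of matrix positions, let $S_j$ be its part in column $j$. Let $c(S)$ be the number of columns $j$ with $S_j\ne\emptyset$. Let $\Sigma$ be the operator that averages a function over all permutations and sign changes of the columns. It is both an orthogonal projection and a Markov operator. The coefficient $\widehat{\Sigma f}(S)$ vanishes unless every $|S_j|$ is even.

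Our operators have the form
$$Kf=\sum_S\kappa(S)\,\widehat{\Sigma f}(S)\,\chi_S.$$
The functionals $M_1,M_2,M_3,M_4$ are given, respectively, by
$$\kappa(S)=\theta^{|S|},\qquad\operatorname{Re}\big((i\sqrt\theta)^{|S|}\big),\qquad(\sqrt\theta/4)^{|S|},\qquad4^{-|S|}\operatorname{Im}\big((i\sqrt\theta)^{c(S)}\big).$$
In Table 2, $\kappa_0$ is $\kappa(\emptyset)$, and $\kappa_2$ is the value of $\kappa$ on two positions in the same column.

Each of these multipliers commutes with $\Sigma$, and each $K$ is a contraction on $L^2$. In the first and third cases $K$ is a composition of Markov operators. Its kernel is then nonnegative, so $M_1$ and $M_3$ are games.

### 5.3 Invariance

Suppose that $F:\Omega\to\mathbb R$ satisfies $\Sigma F=F$. Introduce an independent uniform sign $y_{j,E}$ for each column $j$ and each nonempty set $E$ of positions in that column with $|E|$ even. Define
$$\widetilde F=\sum_S\hat F(S)\prod_{j:\,S_j\ne\emptyset}y_{j,S_j}.$$
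This substitution preserves inner products, and it turns $\chi_S$ into a monomial of degree $c(S)$. In particular, quadratic terms within a column become linear. This is the source of our second gain.

The following is an instance of the invariance principle [14]. We give the proof because the number of rows grows with $R$.

**Lemma 18.** *For every $\epsilon>0$ there is $R_0=R_0(\epsilon,p)$ such that the following holds for $R\ge R_0$. If $f:\Omega\to[0,1]$ and $F=T_{1/2}\Sigma f$, then $\|\widetilde F\|_p\le\|f\|_p+\epsilon$.*

*Proof.* Let $H$ be the part of $F$ of degree at most $m$. Then $\|F-H\|_2=\|\widetilde F-\widetilde H\|_2\le2^{-m}$. Let $I_j=\sum_{S:\,S_j\ne\emptyset}\hat H(S)^2$. These numbers sum to at most $m$, and they are equal by symmetry. So $I_j\le m/R$.

Fix $\delta>0$ and let $\phi(t)=(t^2+\delta^2)^{p/2}$. Since $p\le2$, the third derivative of $\phi$ is bounded in absolute value by some $L=L(\delta,p)$. Also $|t|^p\le\phi(t)\le|t|^p+\delta^p$.

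Pass from $H$ to $\widetilde H$ one column at a time. Step $j$ changes $W+\Delta$ into $W+\Delta'$, where $W$ collects the terms not involving column $j$. Conditionally on the variables of the other columns, $\Delta$ and $\Delta'$ have mean zero and equal variance. Each is a polynomial of degree at most $m$ in independent signs, with $L^2$-norm $\sqrt{I_j}$. By Taylor's theorem,
$$|\mathbb E\phi(W+\Delta)-\mathbb E\phi(W+\Delta')|\le\frac L6\big(\|\Delta\|_3^3+\|\Delta'\|_3^3\big)\le\frac L3\,2^{3m/2}\Big(\frac mR\Big)^{3/2}.$$
Summing over the $R$ columns gives
$$\|\widetilde H\|_p^p\le\|H\|_p^p+\delta^p+\tfrac L3\,2^{3m/2}m^{3/2}R^{-1/2}.$$
Since $\|F\|_p\le\|f\|_p$, we obtain
$$\|\widetilde F\|_p\le\|f\|_p+2^{1-m}+\delta+\big(\tfrac L3\,2^{3m/2}m^{3/2}R^{-1/2}\big)^{1/p}.$$
Choose $m$ and $\delta$ first, and then $R_0$. ∎

### 5.4 Proof of Proposition 15

It suffices to consider deterministic strategies. Let $f,g:\Omega\to\{0,1\}$ indicate the matrices that Alice and Bob give as answers. Each player chooses at most one matrix per orbit, so $\|f\|_p,\|g\|_p\le n^{-1/p}$. By (8), their value is $n^2\langle f,Kg\rangle$. Our choice of $\theta$ gives
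$$n^2\cdot n^{-2/p}=n^{2\theta/(1+\theta)}\le e.\tag{9}$$

For $M_1$ we have $\langle f,Kg\rangle=\langle\Sigma f,T_\theta\Sigma g\rangle$. For $M_2$ we have $\langle f,Kg\rangle=\operatorname{Re}\langle\Sigma f,T_{i\sqrt\theta}\Sigma g\rangle$. As $\Sigma$ is a contraction on $L^p$, both bounds follow from (7) and (9).

For the other two functionals, let $F=T_{1/2}\Sigma f$ and $G=T_{1/2}\Sigma g$. For $M_3$,
$$\langle f,Kg\rangle=\sum_S\theta^{|S|/2}\hat F(S)\hat G(S)=\langle\widetilde F,T_\theta T'\widetilde G\rangle.$$
Here $T'$ is the noise operator that has parameter $\theta^{|E|/2-1}$ on the variable $y_{j,E}$. This parameter lies in $[0,1]$ because $|E|\ge2$, so $T'$ is a contraction on $L^p$. For $M_4$,
$$\langle f,Kg\rangle=\operatorname{Im}\sum_S(i\sqrt\theta)^{c(S)}\hat F(S)\hat G(S)=\operatorname{Im}\langle\widetilde F,T_{i\sqrt\theta}\widetilde G\rangle.$$
In both cases, (7) and Lemma 18 give $n^2|\langle f,Kg\rangle|\le n^2(n^{-1/p}+\epsilon)^2$. By (9), this is at most 3 once $\epsilon$ is small enough in terms of $n$. ∎

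### 5.5 Proof of Proposition 16

By the orthogonality of the characters of $\mathbb F_2^k$, the matrix $\sum_{V\in\mathcal O(U)}VV^T$ is block diagonal, with blocks $n\,U_\beta U_\beta^T$.

There is an absolute constant $C\ge1$ such that a uniform $R\times R$ sign matrix has squared operator norm at most $CR$ with probability at least $1-2e^{-R}$ [18, Theorem 4.4.5]. When $R=1$, we use the value $C=1$ instead. Call $U$ *good* if $\|U_\beta\|_{\rm op}^2\le CR$ for every $\beta$. This property depends only on the orbit of $U$. Put
$$A^\circ(U)=\frac{UU^T}{CD},\qquad A(U)=[U\text{ is good}]\,A^\circ(U).$$
The matrices $A(U)$ of one orbit sum to at most $I$. Assigning the remainder to $\bot$ gives a POVM. When $R=1$, every $U$ is good, and the matrices of an orbit are rank-one projections that sum to $I$.

Both players use these POVMs on $\Phi_D$. The matrices are real and symmetric, so the answers $U,V$ have probability $\operatorname{tr}(A(U)A(V))/D$. Regarding each entry $A_{rs}$ as a function on $\Omega$, we get from (8) that
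$$\langle M_K,P\rangle=\frac{n^2}D\sum_{r,s}\langle A_{rs},KA_{rs}\rangle.\tag{10}$$

We first evaluate (10) with $A^\circ$ in place of $A$. Every entry of $UU^T$ is fixed by $\Sigma$. Each of the $D$ diagonal entries is the constant $R$. Each of the $D(D-1)$ other entries is a sum of $R$ distinct characters, each supported on two positions in one column. The value is therefore
$$\frac{n^2}{C^2D^3}\big(\kappa_0DR^2+\kappa_2D(D-1)R\big)=\frac{\kappa_0+\kappa_2(n-1/R)}{C^2}.$$
This settles the case $R=1$.

In general, $\|A^\circ(U)\|\le\operatorname{tr}A^\circ(U)\le R$, and $U$ fails to be good with probability at most $2ne^{-R}$. As $K$ is a contraction on $L^2$, replacing $A^\circ$ by $A$ changes (10) by at most
$$\frac{n^2}{D}\cdot2R^2\sqrt{2ne^{-R}}.$$
This tends to zero as $R\to\infty$. ∎

## 6 Nonlocality of isotropic states

*Proof of Proposition 4.* Let $n$ be the largest power of two with $n\le d$. Then $n\ge(d+1)/2$, so $n(n-1)\ge(d^2-1)/4$. Use the functional $M_2$. Apply the measurements of Section 5.5 on the first $n$ coordinates, and let $\bot$ be the projection onto the remaining ones. These measurements are projective.

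On $\Phi_d$, the probability of each pair of answers other than $\bot$ is $n/d$ times its probability on $\Phi_n$. So the value is $(n/d)(1-\theta(n-1))$. On $I/d^2$, each such pair has probability $1/d^2$, so the value is $n^2/d^2$. The behaviour $P$ obtained from $\sigma_{d,\eta}$ thus satisfies
$$\langle M_2,P\rangle\le1-\frac{\eta\,\theta\,n(n-1)}d\le1-\frac{30}{8}\Big(1-\frac1{d^2}\Big).$$
Since $30/8-1=2.75>e$, this is less than $-e$ for large $d$. By Proposition 15, $P$ is not local. ∎
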